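# A short proof of quasi-isometric rigidity for mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every quasi-isometry of the mapping class group is uniformly close to a left multiplication. The main observation is that, in the asymptotic cone, the intersection of all top-dimensional flats containing a generic germ is an orbit of Dehn twists. This follows from Rademacher's theorem and the Brouwer degree, without any structure theorem for quasiflats.

## 1. Introduction

Let $S=S_{g,p}$ be a connected oriented surface of genus $g$ with $p$ punctures and complexity $\xi=3g-3+p\ge2$. Let $G=\mathrm{MCG}(S)$ be its extended mapping class group, with a word metric. A *$K$-quasi-isometry* is a map $f$ with $K$-dense image such that $d(x,y)/K-K\le d(fx,fy)\le Kd(x,y)+K$.

**Theorem 1** (Behrstock–Kleiner–Minsky–Mosher [BKMM, Theorem 1.1]). *If $S\ne S_{1,2}$, then for every $K$ there is $D$ such that every $K$-quasi-isometry of $G$ is within distance $D$ of a left multiplication.*

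*If $S=S_{1,2}$, the same holds with the left multiplications of $\mathrm{MCG}(S_{0,5})$. These are transported to $G$ by the standard homomorphism $G\to \mathrm{MCG}(S_{0,5})$, which has kernel of order 2 and image of index 5.*

**Corollary 2** (Hamenstädt [Ha]; [BKMM, Theorem 1.2]). *A finitely generated group $\Gamma$ quasi-isometric to $G$ has a homomorphism to $G/Z(G)$ with finite kernel and finite-index image. If $S=S_{1,2}$, one first passes to a finite-index subgroup of $\Gamma$.*

### Earlier proofs

Hamenstädt's proof uses train tracks and the homology of the asymptotic cone. The other proofs I know first establish a finiteness theorem for top-dimensional flats or quasiflats.

- [BKMM] develops the consistency theorem, $\Sigma$-hulls and jets. With the dimension theorem of [BM], these show that a top-dimensional manifold in the cone is locally a finite union of orthants. Dehn twist flats are then characterized in the complex of orthants.
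- Bowditch [Bo1] proves local finiteness through the theory of median metric spaces, and also treats quasi-isometric embeddings.
- Behrstock–Hagen–Sisto [BHS] simplify the final combinatorial step using their quasiflats theorem. That theorem rests on the cubulation of hulls, on [Bo1], and on Huang's theorem [Hu]. See [Bo2, BBP] for further results on quasiflats.

### What is new

The statements above are known; the proof is new. In an asymptotic cone $X$ of $G$ we consider *boxes*, which are certain products of $\xi$ arcs supported on disjoint subsurfaces. We prove two facts.

- Every bi-Lipschitz $\xi$-cube in $X$ contains *some* box (Proposition 8).
- The bi-Lipschitz copies of $\mathbb R^\xi$ that contain the germ of a box intersect in exactly one orbit of Dehn twists. The twists are those about the boundary curves of the non-annular factors (Proposition 9).

It follows quickly that bi-Lipschitz homeomorphisms of $X$ preserve Dehn twist lines. We never need to describe a whole flat, or to examine one near a singular point. The proof therefore uses no rank or dimension theorem, consistency theorem, hulls, medians, cube complexes or local finiteness theorem. It does not recover the structural results of the papers above.

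The inputs about mapping class groups are listed in Section 2, and all predate [BKMM]. We also use Dilworth's theorem, Rademacher's theorem and degree theory in $\mathbb R^\xi$.

Several ideas are borrowed.

- Using top-dimensional topology in cones goes back to Kleiner–Leeb [KL].
- That flats cannot branch in the direction of a boundary annulus underlies the "lunes" of [BKMM, §9].
- Locally constant projections come from [Be, BM].
- Eskin–Masur–Rafi [EMR] find standard boxes by coarse differentiation.
- Walls pulled back from curve graphs, and chains of walls, appear in [BHS, PSZ, Za].
- The final appeal to automorphisms of the curve graph is as in the earlier proofs.

## 2. Background

Curves are essential, non-peripheral, simple and closed. Curves and subsurfaces are taken up to isotopy. A *multicurve* is a possibly empty set of disjoint curves. Its *pieces* are the annuli about its curves and its complementary components other than pairs of pants. A *domain* is a piece of some multicurve. We identify an annulus with its core $\alpha$ and put $\partial\alpha=\alpha$.

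Two distinct domains are disjoint, nested, or overlapping. The annulus about a boundary curve of a non-annular domain $V$ counts as disjoint from $V$, and disjoint domains are always distinct. At most $\xi$ domains can be pairwise disjoint.

A multicurve *cuts* $V$ if it cannot be isotoped off $V$. Thus $\partial U$ cuts $V$ exactly when $U$ overlaps $V$ or $U\subsetneq V$. The domains not cut by a multicurve $\sigma$ are those contained in a piece of $\sigma$.

Let $M$ be the marking graph of $S$ [MM2]. It is connected and locally finite, and $G$ acts on it properly and cocompactly. Let $Q(\sigma)$ be the set of markings whose base contains $\sigma$.

Each domain $V$ has a curve graph $\mathcal C(V)$ and a marking graph $M(V)$, with $M(\alpha)=\mathcal C(\alpha)$ for an annulus. Markings, and multicurves cutting $V$, have subsurface projections to $\mathcal C(V)$. We choose one vertex $\pi_V(\cdot)$ in each projection and write $d_V$ for the distance between chosen vertices.

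We write $a\lesssim b$ for $a\le Cb+C$ with a uniform constant $C$, and $a\asymp b$ if also $b\lesssim a$. Put $[t]_A=t$ if $t\ge A$, and $[t]_A=0$ otherwise. There is $E=E(S)\ge1$ for which the following standard facts hold.

**(F1) Projections** [MM1; MM2, §2]. Geodesic triangles in $\mathcal C(V)$ are $E$-slim, and $d_V(x,y)\le E\,d(x,y)$. If $\sigma$ cuts $V$ and $x\in Q(\sigma)$, then $d_V(x,\sigma)\le E$. If $\sigma$ and $\sigma'$ cut $V$ and $\sigma\cup\sigma'$ is a multicurve, then $d_V(\sigma,\sigma')\le E$.

**(F2) Behrstock's inequality** [Be, Theorem 4.3]. If $U$ and $V$ overlap, then $\min\{d_U(x,\partial V),d_V(x,\partial U)\}\le E$ for all $x\in M$.

**(F3) Bounded geodesic image** [MM2, Theorem 3.1]. If $U\subsetneq V$ and $d_U(x,y)>E$, then every geodesic from $\pi_V(x)$ to $\pi_V(y)$ passes within $E$ of $\pi_V(\partial U)$.

**(F4) Distance formula** [MM2, Theorem 6.12]. For $A\ge E$, a domain $W$, and $x,y\in M(W)$,
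$$d_{M(W)}(x,y)\asymp\sum_{V\subseteq W}[d_V(x,y)]_A,$$
with constants depending only on $S$ and $A$.

**(F5) Product regions** [BM, §1.3 and §2]. There are projections $M\to M(W)$, $x\mapsto x_W$, with $d_V(x,x_W)\le E$ for $V\subseteq W$. If $\sigma$ has pieces $W_i$, then any markings $y_i\in M(W_i)$ assemble to a marking $y\in Q(\sigma)$ with $d_V(y,y_i)\le E$ for $V\subseteq W_i$. Hence, by (F4), the map $x\mapsto(x_{W_i})$ is a uniform quasi-isometry $Q(\sigma)\to\prod M(W_i)$.

**(F6) Twisting** [MM2, §2.4]. The graph $\mathcal C(\alpha)$ is isometric to $\mathbb Z$ up to additive error $E$. For $x\in Q(\alpha)$, the Dehn twist $\tau_\alpha$ changes only the transversal to $\alpha$. We have $\big|d_\alpha(x,\tau_\alpha^kx)-|k|\big|\le E$, and $d_V(x,\tau_\alpha^kx)\le E$ for $V\neq\alpha$.

**(F7) Ivanov–Korkmaz–Luo** [Iv, Ko, Lu]. If $S\ne S_{1,2}$, every automorphism of $\mathcal C(S)$ is induced by an element of $G$. The kernel of the action of $G$ on $\mathcal C(S)$ is the finite group $Z(G)$.

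**Lemma 3.** *Let $\sigma$ be a multicurve and let $x,y_1,\dots,y_k\in M$, with $k\le\xi$. Suppose $d_V(x,\sigma)\le\max_jd_V(x,y_j)+2E$ for every $V$ cut by $\sigma$. Then $d(x,Q(\sigma))\lesssim\sum_jd(x,y_j)$.*

*Proof.* Assemble the projections of $x$ to the pieces of $\sigma$ into a marking $x'\in Q(\sigma)$. Then $d_V(x,x')\le\max_jd_V(x,y_j)+3E$ for every domain $V$. So $[d_V(x,x')]_{6E}\le2\sum_j[d_V(x,y_j)]_{3E}$. Sum over $V$ and apply (F4). ∎

A *frame* is a tuple $(W_1,\dots,W_\xi)$ of pairwise disjoint domains. Its *multicurve* $\sigma$ consists of its annular members. Adding to $\sigma$ a pants decomposition of each non-annular $W_i$ gives at least $\xi$ disjoint curves, hence a pants decomposition of $S$. It follows that each non-annular $W_i$ has complexity 1, that $\partial W_i\subseteq\sigma$, and that the $W_i$ are exactly the pieces of $\sigma$.

**Lemma 4.** *Let $\mathcal V_1,\dots,\mathcal V_\xi$ be nonempty families of domains such that members of different families are disjoint. Then there is a frame $(W_i)$ with $V\subseteq W_i$ for all $V\in\mathcal V_i$.*

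*Proof.* Let $\Gamma_i$ be the set of curves contained, as annular domains, in members of $\mathcal V_i$. Choose $\gamma_i\in\Gamma_i$. These curves form a pants decomposition.

If $\Gamma_i=\{\gamma_i\}$, put $W_i=\gamma_i$. Otherwise let $W_i$ be the complexity-1 component of $S\setminus\bigcup_{j\ne i}\gamma_j$. It contains $\Gamma_i$ and is filled by any two curves of $\Gamma_i$. The $W_i$ are pairwise disjoint because the $\Gamma_i$ are. ∎

## 3. Walls

For $a,b\in\mathcal C(V)$, consider the Gromov product
$$u(z)=(z|b)_a=\tfrac12\big(d(a,z)+d(a,b)-d(z,b)\big).$$
It is 1-Lipschitz, with $u(a)=0$ and $u(b)=d(a,b)$. In a tree it is monotone along geodesics. By tree approximation, after enlarging $E$, we therefore have:

$(*)$ *On any geodesic $[z,z']$, the function $u$ stays within $E$ of the interval between $u(z)$ and $u(z')$.*

Put $\lambda=10E$. A *wall* with domain $V$ is a triple $h=(V,u,t)$, with $u$ as above and $t\in\mathbb R$. Writing $u(x)$ for $u(\pi_V x)$, its two *sides* are
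$$h^-=\{x\in M:u(x)\le t-\lambda\},\qquad h^+=\{x\in M:u(x)\ge t+\lambda\}.$$
A wall *separates* two markings if they lie in opposite sides. Two walls *cross* if each side of one meets each side of the other.

**Lemma 5.** *Crossing walls have disjoint domains.*

*Proof.* Let $h=(U,u,t)$ and $k=(V,v,t')$ cross.

Suppose $\partial U$ cuts $V$. Let $H=k^+$ if $v(\partial U)\le t'$, and $H=k^-$ otherwise. By $(*)$, geodesics between points of $\pi_V(H)$ stay at least $9E$ from $\pi_V(\partial U)$. So $\pi_U(H)$ has diameter at most $2E$, by (F2) if the domains overlap and by (F3) if $U\subsetneq V$. But $H$ meets both $h^+$ and $h^-$, which are $2\lambda$ apart in $d_U$. Hence $\partial U$ does not cut $V$. Symmetrically, $\partial V$ does not cut $U$.

It remains to exclude $U=V$. Choose points in $h^+\cap k^+$, $h^+\cap k^-$, $h^-\cap k^-$ and $h^-\cap k^+$. Join their projections in this cyclic order to form a geodesic quadrilateral. By $(*)$, opposite sides are at least $18E$ apart. Quadrilaterals are $2E$-slim, so each side lies in the $2E$-neighbourhood of the two adjacent sides. By connectedness, those two sides come within $4E$ of each other, a contradiction. ∎

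**Lemma 6.** *For $a,b\in M$ there are walls $h_1,\dots,h_m$ and a function $r:M\to\{0,\dots,m\}$ with the following properties.*

1. *$r(a)=0$, $r(b)=m$ and $d(a,b)\lesssim m$.*
2. *$x\in h_j^+$ for $j\le r(x)$, and $x\in h_j^-$ for $j\ge r(x)+2$.*
3. *For every domain $W$ and all $x,y\in M$, the number of $h_j$ that separate $x$ from $y$ and have domain contained in $W$ is $\lesssim d_{M(W)}(x_W,y_W)$.*

*In particular, $|r(x)-r(y)|\lesssim d(x,y)$.*

*Proof.* Let $\mathcal H$ be the set of walls $(V,u,t)$ such that $u=(\,\cdot\,|\pi_Vb)_{\pi_Va}$, $t\in3\lambda\mathbb Z$ and $3\lambda\le t\le d_V(a,b)-3\lambda$. Each has $a$ in its negative side and $b$ in its positive side. By (F4), $|\mathcal H|\asymp d(a,b)$. At most $[d_V(x,y)]_{2\lambda}$ walls of $\mathcal H$ with domain $V$ separate $x$ from $y$, so (3) holds for all of $\mathcal H$.

Write $h<k$ if $M\setminus k^-\subseteq h^+$. This relation is transitive. It is irreflexive because a path from $a$ to $b$ cannot jump from $h^-$ to $h^+$. Distinct walls of $\mathcal H$ with the same domain are clearly comparable.

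Walls $h=(U,u,t)$ and $k=(V,v,t')$ of $\mathcal H$ with overlapping domains are also comparable. By (F2) and symmetry, assume $d_V(a,\partial U)\le E$. If $x\notin k^-$, then $d_V(a,x)>2\lambda$. So $d_V(x,\partial U)>E$, and hence $d_U(x,\partial V)\le E$. This applies to $b$ too, so $d_U(x,b)\le2E$ and $x\in h^+$. Thus $h<k$.

Distinct domains of equal complexity (taken to be 0 for annuli) are never nested. So an antichain contains at most $\xi$ walls for each complexity. By Dilworth's theorem, $\mathcal H$ contains a chain $h_1<\dots<h_m$ with $m\ge|\mathcal H|/(\xi(\xi+1))$. Put $r(x)=\#\{j:x\in h_j^+\}$. Then (1) is clear and (2) follows from the definition of the order. The last assertion follows from (2) and (3) with $W=S$. ∎

## 4. The asymptotic cone

Fix a non-principal ultrafilter $\omega$, scales $s_n\to\infty$ and a marking $o$. Let $X=\lim_\omega(M,o,d/s_n)$. This is a geodesic space, whose base point we also call $o$. We write $(x_n)$ for a representative of $x\in X$.

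In Sections 4–6, a curve, multicurve, domain or frame means a sequence of such objects, up to equality for $\omega$-almost every $n$. Relations between them are understood termwise, for almost every $n$.

**Trees.** Let $W$ be an annulus or a domain of complexity 1. Put $T_W=\lim_\omega(M(W_n),o_{W_n},d/s_n)$. The marking projections induce a Lipschitz map $p_W:X\to T_W$.

For an annulus, $T_W=\mathbb R$. In complexity 1 the mapping class group is virtually free, and $M(W_n)$ is quasi-isometric to the trivalent tree. Then $T_W$ is an $\mathbb R$-tree, and it inherits the following property from the trivalent tree. Arcs are always compact and nondegenerate.

**(T)** *Every arc $I\subset T_W$ extends to a line, which can be chosen to miss any given point outside $I$.*

For a curve $\beta\subset W$, the map $p_\beta$ factors through $p_W$. We write $p_\beta$ also for the resulting Lipschitz map $T_W\to T_\beta$.

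**Product regions.** Let $P_\sigma=\lim_\omega Q(\sigma_n)$. This is a closed, possibly empty, subset of $X$. Lemma 3, applied with one marking $y_j\in Q(\alpha_j)$ for each $\alpha_j\in\sigma$, gives
$$P_\sigma=\bigcap_{\alpha\in\sigma}P_\alpha.\tag{1}$$
Suppose $\sigma$ is the multicurve of a frame $(W_i)$ and $P_\sigma\ne\emptyset$. By (F5), the map $(p_{W_i}):P_\sigma\to\prod T_{W_i}$ is a bi-Lipschitz homeomorphism. We use it as an identification.

**Leaves.** Let $\kappa$ be a multicurve and $x\in P_\kappa$, represented by $x_n\in Q(\kappa_n)$. The *leaf* $L_\kappa(x)$ is the ultralimit of the orbits of $x_n$ under the groups generated by the twists about the curves of $\kappa_n$. Since twists are isometries, it is well defined and
$$d_{\rm Haus}(L_\kappa(x),L_\kappa(y))\le d(x,y).\tag{2}$$
By (F4) and (F6), the map $(p_\alpha)_{\alpha\in\kappa}$ is a bi-Lipschitz homeomorphism $L_\kappa(x)\to\mathbb R^{|\kappa|}$, and $p_\beta$ is constant on $L_\kappa(x)$ for every curve $\beta\notin\kappa$. Hence, for $x\in P_\kappa\cap P_{\kappa'}$,
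$$L_\kappa(x)\cap L_{\kappa'}(x)=L_{\kappa\cap\kappa'}(x).\tag{3}$$
If $\kappa$ is contained in the multicurve $\sigma$ of a frame and $x\in P_\sigma$, then $L_\kappa(x)$ consists of the points of $P_\sigma$ that differ from $x$ only in the $\kappa$-coordinates.

**Boxes.** An arc $I\subset T_W$ is *pure* if $W$ is an annulus, or if $p_\beta$ is constant on $I$ for every curve $\beta\subset W$. A *box* is a subset
$$B=I_1\times\dots\times I_\xi\subset\prod T_{W_i}=P_\sigma,$$
where $(W_i)$ is a frame with multicurve $\sigma$, $P_\sigma\neq\emptyset$, and every $I_i$ is pure. Its *interior* is the product of the open arcs. Let $\kappa(B)\subseteq\sigma$ be the union of the $\partial W_i$ over the **non-annular** $W_i$.

For an arc $I\subset T_W$, let $\rho_I:X\to I$ be $p_W$ followed by the nearest-point retraction onto $I$.

**Lemma 7.** *Let $I\subset T_W$ be an arc and let $Y\subset X$ be separable. For all but countably many $t\in I$, every $y\in Y$ with $\rho_I(y)=t$ satisfies:*

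*(a) $p_W(y)=t$;*

*(b) $y\in P_{\partial W}$, provided $I$ is pure.*

*Proof.* A locally constant function on a separable metric space takes countably many values. The map $\rho_I$ is locally constant off $p_W^{-1}(I)$, which gives (a). For (b), we show that $\rho_I$ is locally constant off $P_{\partial W}$.

Let $y,z\in X$ be such that $p_W(y)$ and $p_W(z)$ are distinct points of $I$. We claim that
$$d(y,P_{\partial W})\le C\,d(y,z),\tag{4}$$
where $C=C(S)$ and the distance to the empty set is infinite.

Let $\mathcal U_n$ be the set of domains $U\subseteq W_n$ with $d_U(y_n,z_n)\ge3E$. By (F4), it is nonempty for almost every $n$. If $W$ has complexity 1, then $\mathcal U_n$ is not a single annulus $\beta_n$ for almost every $n$. Otherwise (F4) would give $p_\beta(y)\ne p_\beta(z)$, contrary to purity. So $\mathcal U_n$ contains either $W_n$ or two distinct curves, which fill $W_n$.

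In both cases, any domain $V$ cut by $\partial W_n$ is cut by $\partial U$ for some $U\in\mathcal U_n$. If $U$ overlaps $V$, then (F2) puts $\pi_V(\partial U)$ within $E$ of $\pi_V(y_n)$ or $\pi_V(z_n)$. If $U\subsetneq V$, then (F3) puts it within $E$ of a geodesic between them. Since $d_V(\partial U,\partial W_n)\le E$, we get
$$d_V(y_n,\partial W_n)\le d_V(y_n,z_n)+2E.$$
Lemma 3 now gives (4).

Let $x\notin P_{\partial W}$. By (4), a small enough ball about $x$ contains no such pair $y,z$. The image of this ball in the tree $T_W$ is connected and meets $I$ in at most one point. So $\rho_I$ is constant on the ball. ∎

## 5. Every cube contains a box

**Proposition 8.** *The image of any bi-Lipschitz embedding $q:[0,1]^\xi\to X$ contains a box.*

*Proof.* **Step 1: differentiate.** For $a,b\in X$, apply Lemma 6 to each pair $a_n,b_n$ and put $r=\lim_\omega r_n/s_n$. This function $X\to\mathbb R$ is $C$-Lipschitz and satisfies $r(b)-r(a)\ge d(a,b)/C$, where $C=C(S)$.

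Do this for all pairs in a countable dense subset of the image of $q$. We obtain countably many uniformly Lipschitz functions $g_j=r_j\circ q$, and a constant $c>0$, such that
$$\sup_j|g_j(w)-g_j(w')|\ge c|w-w'|\quad\text{for all }w,w'.$$
By Rademacher's theorem, all the $g_j$ are differentiable at almost every point. Fix a unit vector $v$. On almost every line in direction $v$, the integral of $\sup_j|\partial_vg_j|$ over any segment is at least $c$ times its length. Hence $\sup_j|\partial_vg_j|\ge c$ almost everywhere.

Choose an interior point where all the $g_j$ are differentiable and this inequality holds for a countable dense set of unit vectors $v$. By the uniform Lipschitz bound it then holds for all unit vectors. So $\xi$ of the functions, say $g_1,\dots,g_\xi$, have independent differentials at this point.

After an affine change of coordinates, the point is $0$ and $g_i(w)=g_i(0)+w_i+o(|w|)$. Let $\Omega=[-\eta,\eta]^\xi$, with faces $\Omega_i^\pm=\{w_i=\pm\eta\}$. For small $\eta$,
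$$g_i\le g_i(0)-\eta/2\ \text{ on }\Omega_i^-,\qquad g_i\ge g_i(0)+\eta/2\ \text{ on }\Omega_i^+.$$

**Step 2: find a frame.** Among the walls $h_j$ defining $r_{i,n}$, let $\mathcal H_{i,n}$ be the set of those with $|j/s_n-g_i(0)|\le\eta/4$. Take $x\in q(\Omega_i^-)$ and $y\in q(\Omega_i^+)$. By Lemma 6(2), for almost every $n$,
$$|\mathcal H_{i,n}|\ge\eta s_n/3,\qquad\text{and}\qquad x_n\in h^-,\ y_n\in h^+\ \text{ for all }h\in\mathcal H_{i,n}.\tag{5}$$
Apply this to the images of the finitely many vertices of $\Omega$. For almost every $n$, each wall of $\mathcal H_{i,n}$ then crosses each wall of $\mathcal H_{i',n}$ whenever $i\ne i'$.

By Lemmas 5 and 4, there is a frame $(W_i)$ such that $W_{i,n}$ contains the domains of all walls in $\mathcal H_{i,n}$. By (5) and Lemma 6(3), $p_{W_i}(x)\ne p_{W_i}(y)$ for all $x\in q(\Omega_i^-)$ and $y\in q(\Omega_i^+)$.

**Step 3: find the box.** The sets $p_{W_i}q(\Omega_i^-)$ and $p_{W_i}q(\Omega_i^+)$ are thus disjoint compact subtrees of $T_{W_i}$. Let $I_i$ be the shortest arc joining them. Then $\rho_{I_i}\circ q$ sends the faces $\Omega_i^\pm$ to the two endpoints of $I_i$. By the Poincaré–Miranda form of Brouwer's theorem, the map $(\rho_{I_i})$ sends $Y=q(\Omega)$ onto $\prod I_i$.

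Put $p=(p_{W_i})$. By Lemma 7(a), the compact set $p(Y)$ contains a dense subset of $\prod I_i$. Hence
$$p(Y)\supseteq\prod I_i.\tag{6}$$
If some $I_i$ is not pure, choose $\beta\subset W_i$ with $p_\beta$ nonconstant on $I_i$, and replace $(W_i,I_i)$ by $(\beta,p_\beta(I_i))$. We still have a frame, and (6) still holds. So we may assume that every $I_i$ is pure.

Let $\sigma$ be the multicurve of the frame. By (6), Lemma 7(b) and (1), the compact set $p(Y\cap P_\sigma)$ contains a dense subset of $\prod I_i$, hence all of it. So $P_\sigma\neq\emptyset$ and $Y$ contains the box $\prod I_i\subset P_\sigma$. ∎

## 6. The flats through a box

A *flat* is the image of a bi-Lipschitz embedding $\mathbb R^\xi\to X$. Flats are closed and separable.

**Proposition 9.** *Let $x$ be an interior point of a box $B$. The intersection of all flats that contain a neighbourhood of $x$ in $B$ is the leaf $L_{\kappa(B)}(x)$.*

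*Proof.* Write $B=\prod I_i\subset\prod T_{W_i}=P_\sigma$. Number the frame so that $W_1,\dots,W_k$ are the curves of $\kappa(B)$. The definition of $\kappa(B)$ gives
$$\sigma=\bigcup_{i>k}\partial W_i.\tag{7}$$
Put $J=\prod_{i>k}I_i$ and regard $\Sigma=\mathbb R^k\times J$ both as a subset of $P_\sigma$ and as a subset of $\mathbb R^\xi$. If $x=(x',x'')\in\Sigma$, the leaf in question is $\mathbb R^k\times\{x''\}$.

**Every such flat contains the leaf.** Let the flat $\Phi$ contain an open neighbourhood $O=O'\times O''$ of $x$ in the interior of $B$. The continuous map
$$R=(p_{W_1},\dots,p_{W_k},\rho_{I_{k+1}},\dots,\rho_{I_\xi}):X\to\mathbb R^\xi$$
is the identity on $\Sigma$. Apply Lemma 7 to $Y=\Phi$ and the arcs $I_i$ with $i>k$. By (7) and (1), there is a dense set of $b\in O''$ such that
$$y\in\Phi\ \text{ and }\ R(y)\in\mathbb R^k\times\{b\}\quad\Longrightarrow\quad y\in\Sigma,\ \text{ and so }\ y=R(y).\tag{8}$$

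Fix such a $b$ and any $a\in\mathbb R^k$. Let $\ell\subset\Sigma$ be the straight segment from $(x',b)$ to $(a,b)$. Choose a closed ball $\mathbb B\subset\Phi\cong\mathbb R^\xi$ whose interior contains the compact set $\Phi\cap\ell$. By (8), $R(\partial\mathbb B)$ misses $\ell$. So the degree of $R|_{\mathbb B}$ is the same over all points of $\ell$.

By (8), the point $(x',b)$ has exactly one preimage in $\mathbb B$, namely itself. The set $O$ is open in $\Phi$ by invariance of domain, and $R$ is the identity on $O$. So the degree is $\pm1$. Therefore $(a,b)\in R(\mathbb B)$, and (8) gives $(a,b)\in\Phi$. Since $\Phi$ is closed, letting $b\to x''$ gives $(a,x'')\in\Phi$.

**Every point $z$ off the leaf is missed by some such flat.** A product of lines, one in each $T_{W_i}$, is a flat in $P_\sigma$. If $z\notin P_\sigma$, simply extend each $I_i$ to a line.

So assume $z\in P_\sigma$. Then $p_{W_i}(z)\ne p_{W_i}(x)$ for some $i>k$. Shrink $I_i$ around $p_{W_i}(x)$ so that it misses $p_{W_i}(z)$. If $W_i$ has complexity 1, use (T) to extend $I_i$ to a line missing $p_{W_i}(z)$, and extend the other arcs arbitrarily. The product is the required flat.

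Suppose instead that $W_i$ is an annulus $\beta$. Since $\beta\notin\kappa(B)$, the components of $S\setminus\sigma$ adjacent to $\beta$ are pairs of pants. Deleting $\beta$ from $\sigma$ therefore gives a new frame, in which $\beta$ is replaced by a complexity-1 domain $W'\supset\beta$ and the other members are unchanged.

We have $P_\sigma\subset P_{\sigma\setminus\beta}$. The curve $\beta$ cuts every domain in $W'$ other than itself. So by (F1) and (F4), on $P_\sigma$ we have $p_{W'}=\iota\circ p_\beta$ for a bi-Lipschitz embedding $\iota:T_\beta\to T_{W'}$. In the new coordinates, $B$ is still a product of arcs, and its $i$-th arc $\iota(I_i)$ misses $p_{W'}(z)$. Now apply (T) as before. ∎

**Proposition 10.** *Let $F:X\to X$ be a bi-Lipschitz homeomorphism, and let $\alpha$ be a constant sequence of curves. Then $F(L_\alpha(o))=L_\beta(F(o))$ for some curve $\beta=(\beta_n)$ with $F(o)\in P_\beta$.*

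*Proof.* Let $W$ be a constant domain of complexity 1. We first show that
$$F(L_{\partial W}(o))=L_\kappa(F(o))\quad\text{for some multicurve }\kappa.\tag{9}$$

The orbit of $o_W$ under a pseudo-Anosov map of $W$ is a quasi-geodesic in the Farey graph $\mathcal C(W)$, hence also in $M(W)$. Its projections to the annuli $\beta\subset W$ have uniformly bounded diameter. Indeed, only a segment of bounded length passes near $\beta$ in $\mathcal C(W)$, and (F3), with the stability of quasi-geodesics, bounds the projections of the two remaining rays.

The limit of this orbit therefore contains a pure arc with $p_W(o)$ in its interior. Complete $W$ to a constant frame by adding $\xi-1$ annuli. This gives a box $B$ with $o$ in its interior and $\kappa(B)=\partial W$.

Apply Proposition 8 to $F$ restricted to smaller and smaller cubes about $o$ in the interior of $B$. We obtain boxes $B_j\subset F(B)$ and points $x_j\to o$ of $B$ with $F(x_j)$ interior to $B_j$. By invariance of domain, $F$ maps a neighbourhood of $x_j$ in $B$ onto a neighbourhood of $F(x_j)$ in $B_j$. Since $F$ permutes the flats, Proposition 9 gives
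$$F(L_{\partial W}(x_j))=L_{\kappa(B_j)}(F(x_j)).$$
By (2), these sets are at finite Hausdorff distance from one another. A curve $\beta$ belongs to $\kappa(B_j)$ exactly when $p_\beta$ is unbounded on the $j$-th set. So $\kappa=\kappa(B_j)$ does not depend on $j$. As $P_\kappa$ is closed, it contains $F(o)$. Letting $j\to\infty$ and using (2) proves (9).

Next we find constant complexity-1 domains $W,W'$ with $\partial W\cap\partial W'=\{\alpha\}$. Since $\xi\ge2$, some component $V$ of $S\setminus\alpha$ is not a pair of pants. Take a pants decomposition of $V$ and a pair of pants in it adjacent to $\alpha$. Deleting one of its boundary curves interior to $V$ produces a complexity-1 domain $W\subseteq V$ with $\alpha\in\partial W$. A pseudo-Anosov map of $V$ has no periodic curves in $V$, so we can take $W'$ to be the image of $W$ under a high power of one.

Apply (9) to $W$ and $W'$. By (3), $F(L_\alpha(o))=L_{\kappa\cap\kappa'}(F(o))$. This set is homeomorphic to $\mathbb R$, so $\kappa\cap\kappa'$ is a single curve. ∎

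## 7. Proof of the theorem

We return to ordinary curves and markings. Implicit constants may now depend on $K$ as well as on $S$.

**Proposition 11.** *For every $K$ there is $D_0$ with the following property. For every $K$-quasi-isometry $f$ of $M$ there is a map $\varphi$ from curves to curves such that $f(Q(\alpha))$ lies in the $D_0$-neighbourhood of $Q(\varphi\alpha)$ for every $\alpha$. Moreover, $\varphi$ sends disjoint curves to disjoint or equal curves.*

*Proof.* Fix $\varepsilon>0$. We claim that the following holds for all sufficiently large integers $N$. For every $K$-quasi-isometry $f$, curve $\alpha$ and marking $x\in Q(\alpha)$, there are a curve $\beta$, a marking $y\in Q(\beta)$ and an integer $m$ with
$$d(f(x),y)\le\varepsilon N,\qquad d(f(\tau_\alpha^Nx),\tau_\beta^my)\le\varepsilon N.\tag{10}$$

Otherwise there are counterexamples $(f_n,\alpha_n,x_n)$ with $N_n\to\infty$. Compose $f_n$ on both sides with orientation-preserving mapping classes and pass to a subsequence, so that $\alpha_n=\alpha$, $x_n=o$ and $f_n(o)$ are all constant. With $s_n=N_n$, the $f_n$ induce a bi-Lipschitz homeomorphism $F$ of $X$. By Proposition 10, the sequence $f_n(\tau_\alpha^{N_n}o)$ represents a point of some leaf $L_\beta(F(o))$. So (10) holds for almost every $n$, a contradiction.

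For $x\in Q(\alpha)$ and a curve $\gamma$, put
$$\Delta_\gamma(x)=d_\gamma\big(f(x),f(\tau_\alpha^Nx)\big),\qquad \theta=2E(\varepsilon N+1).$$
By (10), (F1) and (F6), $\Delta_\gamma(x)\le\theta$ for all $\gamma\ne\beta$. On the other hand, using (F4) as well,
$$N\lesssim d\big(f(x),f(\tau_\alpha^Nx)\big)\le2\varepsilon N+d(y,\tau_\beta^my)\lesssim\varepsilon N+\Delta_\beta(x),$$
with constants independent of $\varepsilon$ and $N$. Choose $\varepsilon$ small and then $N$ large, depending only on $S$ and $K$, so that this forces $\Delta_\beta(x)\ge2\theta$. Then $\beta$ is the unique curve with $\Delta_\beta(x)>\theta$.

By (F5), any two points of $Q(\alpha)$ are joined by a sequence in $Q(\alpha)$ with uniformly bounded steps. Each step changes each $\Delta_\gamma$ by an amount bounded independently of $N$. Take $N$ so large that this bound is less than $\theta$. Then $\beta$ does not change along the sequence, so it depends only on $\alpha$. Call it $\varphi\alpha$. The first assertion follows from (10), with $D_0=\varepsilon N$.

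Finally, let $\alpha'$ be disjoint from $\alpha$ and take $x\in Q(\alpha\cup\alpha')$. Both $x$ and $\tau_\alpha^Nx$ lie in $Q(\alpha')$, so their images lie within $\varepsilon N$ of $Q(\varphi\alpha')$. If $\varphi\alpha'$ crossed $\varphi\alpha$, then (F1) would give $\Delta_{\varphi\alpha}(x)\le\theta$, which is false. ∎

We need one more observation.

$(**)$ *If $Q(\alpha)$ lies in a bounded neighbourhood of $Q(\gamma)$, then $\alpha=\gamma$.*

Indeed, if $\alpha\ne\gamma$, there is a curve $\delta$ that crosses $\gamma$ and is equal to or disjoint from $\alpha$. Then $\pi_\delta$ is bounded on $Q(\gamma)$ by (F1), and unbounded on $Q(\alpha)$ by (F6).

**Proof of Theorem 1.** The homomorphism $\mathrm{MCG}(S_{1,2})\to\mathrm{MCG}(S_{0,5})$ is a quasi-isometry, so the case of $S_{1,2}$ follows from that of $S_{0,5}$. Assume $S\ne S_{1,2}$. The orbit map $G\to M$ is an equivariant quasi-isometry. It therefore suffices to show that a $K$-quasi-isometry $f$ of $M$ is uniformly close to an element of $G$.

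Apply Proposition 11 to $f$ and to a quasi-inverse of $f$. By $(**)$, the two resulting maps on curves are mutually inverse. So $\varphi$ is an automorphism of $\mathcal C(S)$, and by (F7) it is induced by some $g\in G$. Replacing $f$ by $g^{-1}f$, we may assume that $\varphi$ is the identity.

Fix two pants decompositions with no common curve, and let $\Lambda$ be their union. Every domain is cut by a curve of $\Lambda$. By cocompactness, for each $x\in M$ there is $h\in G$ such that $x$ is uniformly close to $Q(\alpha)$ for every $\alpha\in h\Lambda$. By Proposition 11, the same is true of $f(x)$.

Hence, by (F1), $d_V(x,f(x))$ is bounded in terms of $S$ and $K$, for all domains $V$. The distance formula, with a threshold above this bound, then bounds $d(x,f(x))$ in terms of $S$ and $K$. ∎

**Proof of Corollary 2.** This deduction is standard. Assume first that $S\ne S_{1,2}$. Let $\psi:\Gamma\to M$ be a quasi-isometry with quasi-inverse $\bar\psi$. The maps $\psi\circ\gamma\circ\bar\psi$, for $\gamma\in\Gamma$, are quasi-isometries with uniform constants. So each is uniformly close to some $g_\gamma\in G$.

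By $(**)$ and (F7), two elements of $G$ whose actions on $M$ are at finite distance agree modulo $Z(G)$. Thus $\gamma\mapsto g_\gamma Z(G)$ is a homomorphism. It is a quasi-isometry, because $g_\gamma\psi(1)$ is uniformly close to $\psi(\gamma)$. It therefore has finite kernel and finite-index image.

For $S_{1,2}$, apply this to $S_{0,5}$ and restrict to the preimage of the index-5 subgroup $G/Z(G)$. ∎
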